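\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{sub}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathsf G}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title[Hopf algebras of finite representation type]
{Hopf Algebras of Finite Representation Type with a Skew-Primitive Element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite-dimensional Hopf algebra over an algebraically closed
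field of characteristic $0$, with a non-trivial skew-primitive element. We
prove that $H$ is of finite representation type if and only if $H^*$ is, if
and only if $H^*$ is Nakayama, if and only if the indecomposable coalgebra
component of $H$ containing $1$ is a monomial Hopf algebra. No form of the
Chevalley property is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Higman [Hi], a modular group algebra has finitely many
indecomposable modules exactly when the Sylow subgroup is cyclic. For Hopf
algebras in characteristic $0$ no such criterion is known. The natural
substitutes for cyclic $p$-groups are the Hopf algebras $A(n,d,\mu,q)$. Chen,
Huang, Ye and Zhang [CHYZ] showed that they are the only Hopf structures on
truncated basic cycles, and used this to classify monomial Hopf algebras.

Liu and Li [LL] proved that the pointed Hopf algebras of finite
corepresentation type are monomial. More recently, Yu, Li and Liu [YLL]
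treated the non-cosemisimple Hopf algebras $H$ with the dual Chevalley
property, i.e., those whose coradical is a Hopf subalgebra. For such $H$, the
algebra $H^*$ is of finite representation type if and only if it is Nakayama,
if and only if the indecomposable coalgebra component $H_{(1)}$ containing $1$
is some $A(n,d,\mu,q)$.

These works rely on the hypothesis on the coradical, which already fails for
the duals of some monomial Hopf algebras; without it little is known (see
[XH]). They also use the quiver of the coalgebra only to study comodules. On
the other hand, Larson and Radford [LR] proved that $H$ is semisimple if and
only if $H^*$ is. This suggests that finite representation type should be
self-dual as well.

We prove both the self-duality and the criterion of [YLL] for every Hopf
algebra $H$ containing a non-trivial skew-primitive element. That is
(Theorem \ref{main}), the following are equivalent: $H$ is of finite
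representation type; $H^*$ is of finite representation type; $H^*$ is
Nakayama; $H_{(1)}\cong A(n,d,\mu,q)$.

In Section 2 we give a relative form of the Larson--Radford theorem: a Hopf
subalgebra $T$ is a direct summand of the coalgebra $H$ if and only if $S^2$
has non-zero trace on $H/HT^+$, and then $H$ is separable over $T$ (Theorem
\ref{LR}).

In Section 3 we show that this trace is non-zero whenever $H$ and $T$ are of
finite representation type and $T$ is not semisimple (Theorem \ref{sylow}).
Thus the inclusion $\Z/p\subset\Z/p^2$ has no analogue in characteristic $0$.
The reason is that the Tits form of a Dynkin quiver is positive definite. It
also follows that a unimodular Hopf algebra of finite representation type is
semisimple. These two sections make no use of skew-primitive elements.

In Section 4 we assume instead that $H^*$ is of finite representation type,
and determine $H_{(1)}$ from the Auslander--Reiten quiver of $H^*$ (Theorem
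\ref{corep}). The main theorem is assembled in Section 5.

Our result falls short of a classification of all Hopf algebras of finite
representation type. We do not prove that a non-semisimple one, or its dual,
must contain a non-trivial skew-primitive element; nor that in Theorem
\ref{main} the algebra $H$ is Nakayama too. We know no counterexample to
either statement.

\section{Preliminaries}

The field $K$ is algebraically closed of characteristic $0$. Hopf algebras and
modules are finite-dimensional, and modules are left modules unless stated
otherwise. We write \emph{representation-finite} for ``of finite
representation type''. We fix an embedding into $\mathbb C$ of the subfield of
$K$ generated by the roots of unity.

\begin{sub}\label{int}
Let $H$ be a Hopf algebra. Write $\Delta(h)=h_1\otimes h_2$ and
$H^+=\ker\varepsilon$, and denote the trivial module by $K$. The antipode $S$
has finite order [Rad1]. Right $H$-comodules are identified with
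$H^*$-modules; then $H_{(1)}$ is the dual of the principal block of $H^*$,
i.e., of the block of $K$.

Fix a left integral $\Lambda\in H$ and a right integral $\lambda\in H^*$ with
$\lambda(\Lambda)=1$. By [Rad2], every linear map $F:H\to H$ satisfies
\begin{equation}\label{radford}
\Tr(F)=\lambda\big(S(\Lambda_2)F(\Lambda_1)\big).
\end{equation}
\end{sub}

\begin{sub}\label{mono}
Let $q$ be a root of unity of order $d\ge2$, let $d\mid n$ and $\mu\in K$. The
Hopf algebra $A(n,d,\mu,q)$ is generated by a group-like element $g$ and an
element $x$, with
$$g^n=1,\quad xg=qgx,\quad x^d=\mu(1-g^d),\quad
\Delta(x)=x\otimes1+g\otimes x .$$
It has basis $g^ix^j$ $(0\le i<n,\ 0\le j<d)$, and $S^2(x)=qx$. We use the
following facts from [CHYZ, 1.7, 2.3, 2.4, 3.1, 3.6, 4.3].

(a) The dual algebra is $KZ_n/J^d$, where $Z_n$ is the basic cycle of length
$n$ and $J$ is the ideal generated by the arrows. In particular
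$A(n,d,\mu,q)$ is an indecomposable coalgebra.

(b) The algebra $A(n,d,\mu,q)$ is Nakayama and not semisimple.

(c) A non-semisimple Hopf algebra whose dual is an indecomposable elementary
Nakayama algebra is isomorphic to some $A(n,d,\mu,q)$.
\end{sub}

\begin{sub}\label{skew}
An element $x\in H$ is skew-primitive if $\Delta(x)=x\otimes g'+g\otimes x$
with $g,g'$ group-like, and it is non-trivial if $x\notin K(g'-g)$. Suppose
that $H$ has such an element. Multiplying by $g'^{-1}$, and then passing to an
eigenvector of the conjugation by $g$, we may assume that $g'=1$ and $xg=qgx$.
It is well known (see [AS], [KR]) that then $q\ne1$, and that $g$ and $x$
generate a Hopf subalgebra
$$T\cong A(n,d,\mu,q).$$
If $T\subseteq T'\cong A(n',d',\mu',q')$ then $T=T'$, since only one arrow
starts at $1$ in the quiver of $T'$.
\end{sub}

\begin{sub}\label{coid}
Let $B$ be a left coideal subalgebra of $H$, i.e., a subalgebra with
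$\Delta(B)\subseteq H\otimes B$. By [Skr, Theorem 6.1], $B$ is Frobenius and
$H$ is free over $B$ on both sides. Put $Q=H/HB^+$. This is an $H$-module and
a quotient coalgebra of $H$, and $Q^*$ is a left coideal subalgebra of $H^*$.
For each $H$-module $X$ there is an isomorphism
\begin{equation}\label{tensor}
H\otimes_BX\cong X\otimes Q,\qquad h\otimes v\mapsto h_1v\otimes\overline{h_2}.
\end{equation}
Choose $0\neq z\in B$ with $bz=\varepsilon(b)z$ for all $b\in B$. By freeness,
$\bar h\mapsto hz$ is an isomorphism $Q\cong Hz$.
\end{sub}

\begin{sub}\label{piv}
A Hopf algebra $H$ is pivotal if $S^2$ is the conjugation by a group-like
element $\omega$. Then $\qdim X:=\Tr(\omega|_X)$ is additive on exact
sequences and multiplicative on tensor products. Let $v_i$, $v_i^*$ be dual
bases of $X$ and $X^*$. The map $K\to X^*\otimes X$,
$1\mapsto\sum v_i^*\otimes\omega^{-1}v_i$, is $H$-linear, and its composite
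with the evaluation is $\overline{\qdim X}$. Hence
\begin{equation}\label{split}
\qdim X\ne0\ \Longrightarrow\ K\text{ is a direct summand of }X^*\otimes X .
\end{equation}
In particular, if $H$ is not semisimple then $\qdim$ vanishes on projective
modules.

For arbitrary $H$, let $\widetilde H=H\rtimes\langle\omega\rangle$, where
$\omega$ is group-like, of the same order as $S^2$, and acts on $H$ as $S^2$.
This Hopf algebra is pivotal. As for any skew group algebra in characteristic
$0$, we have $\rad\widetilde H=(\rad H)\widetilde H$, and $\widetilde H$ is
representation-finite if and only if $H$ is.
\end{sub}

\begin{sub}\label{dynkin}
Let $\Gamma$ be a Dynkin quiver with $m$ vertices and Coxeter number $c$. The
Auslander--Reiten quiver of $D^b(K\Gamma)$ is $\Z\Gamma$, and $[2]=\tau^{-c}$
on it; see [Ha]. We call the $\tau$-orbits \emph{rows}; they correspond to the
vertices of $\Gamma$. There is a \emph{level} function $\ell$ on $\Z\Gamma$
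which increases by $1$ along arrows, with $\ell(\tau a)=\ell(a)-2$ and
$\ell(a[1])=\ell(a)+c$. An automorphism of $\Z\Gamma$ permutes the rows by a
graph automorphism, and shifts the level by a constant, which is even in types
$D$ and $E$.

Call a row \emph{outer} if it belongs to an end vertex of $A_m$, or to the end
of the long arm of $D_m$, $m\ge5$. The usual knitting of the functions
$\dim\Hom(a,-)$ gives the following.

(a) If $\Hom(a,b[1])\ne0$, then $2\le\ell(a)-\ell(b)\le c$.

(b) If moreover $a$ and $b$ lie in outer rows, then $b=\tau a$ or $b=a[-1]$.
\end{sub}

\begin{sub}\label{cover}
Let $A$ be an indecomposable, non-simple, representation-finite self-injective
algebra. As the characteristic is not $2$, it is Morita equivalent to an orbit
algebra $\widehat R/\Pi$, where $\widehat R$ is the repetitive algebra of a
tilted algebra of Dynkin type $\Gamma$, and $\Pi$ is infinite cyclic. This is
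due to Riedtmann and others; see [BLR], [HW] and the survey [Sko]. Happel's
equivalence [Ha], followed by the push-down functor [G], is a triangle functor
$p:D^b(K\Gamma)\to A\text{-}\underline{\rm mod}$ with these properties.

(a) The group $\Pi$ acts on $D^b(K\Gamma)$, freely on $\Z\Gamma$, and $p$
identifies $\Z\Gamma/\Pi$ with the stable Auslander--Reiten quiver of $A$.
Each automorphism of $\Z\Gamma/\Pi$ lifts to $\Z\Gamma$, and its lifts form a
coset of $\Pi$.

(b) $p$ induces $\bigoplus_{\pi\in\Pi}\Hom(a,\pi b)\cong\sHom_A(pa,pb)$.

(c) The vertices $a$ with $pa$ simple are permuted by $\tau^{c-1}$, and form
exactly $m$ orbits. (They are the simple $\widehat R$-modules, and
$\tau[2]=\tau^{1-c}$ is the Nakayama shift.)
\end{sub}

\section{Hopf subalgebras which are coalgebra summands}

Here we decide, by a trace, when a Hopf subalgebra is a sum of indecomposable
coalgebra components. For $T=K$ the argument is that of Larson and Radford
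[LR]. That the splitting of $H/HT^+\to K$ governs separability is known; see
[HKL, Theorem 2.1].

\begin{lem}\label{trace}
Let $B$, $Q$, $z$ be as in \ref{coid}, with $S^2(B)=B$. Let $a\in Q^*$, and
let $\varphi\in H^*$ be any functional with $\varphi(hz)=a(h)$ for all
$h\in H$. Then the map $Q^*\to Q^*$, $u\mapsto aS^2(u)$, has trace
$\varphi(\Lambda)\lambda(z)$.
\end{lem}

\begin{proof}
Put $F(h)=\varphi(h_1)S^2(h_2)z$. By (\ref{radford}),
$$\Tr(F)=\varphi(\Lambda_1)\,\lambda\big(S(\Lambda_3)S^2(\Lambda_2)z\big)
=\varphi(\Lambda)\lambda(z).$$
The image of $F$ lies in $Hz$, so this is also the trace of $F$ on $Hz$. Since
$z_1\otimes S^2(z_2)\in H\otimes B$, we have
$$F(hz)=\varphi(h_1z_1)S^2(h_2)S^2(z_2)z=a(h_1)S^2(h_2)z .$$
Under $Hz\cong Q$ this is the transpose of $u\mapsto aS^2(u)$.
\end{proof}

\begin{thm}\label{LR}
Let $T$ be a Hopf subalgebra of $H$, and $Q=H/HT^+$. The following are
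equivalent.

{\rm(i)} $\Tr(S^2|_Q)\ne0$.

{\rm(ii)} $\lambda|_T\ne0$.

{\rm(iii)} $H=T\oplus C$ for some subcoalgebra $C$.

\noindent In this case each $H$-module $X$ is a direct summand of
$H\otimes_TX$; and $H$ is representation-finite if and only if $T$ is.
\end{thm}

\begin{proof}
Lemma \ref{trace}, with $B=T$ and $a=\varepsilon$, gives
\begin{equation}\label{product}
\Tr(S^2|_Q)=\varphi(\Lambda)\lambda(z)
\end{equation}
for every $\varphi$ with $\varphi(hz)=\varepsilon(h)$. So (i) implies (ii).

(ii)$\Rightarrow$(iii). Let $f\in H^*$ be a primitive idempotent such that
$P=H^*f$ is the projective cover of $K$. Then $\lambda=\lambda f\in P$. Since
$K\lambda$ is an ideal of $H^*$ and $P$ has a simple socle, this socle is
$K\lambda$. By (ii) the restriction $H^*\to T^*$ is therefore injective on
$P$, so $P$ is a $T^*$-module. Any $T^*$-module $M$ is a quotient of the
$T^*$-module $P\otimes M$, which is projective over $H^*$. Dually, $M$ embeds
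in a $T^*$-module which is injective over $H^*$. Thus the projective covers
and the injective hulls over $H^*$ of the simple $T^*$-modules are
$T^*$-modules. This means that $H^*\to T^*$ is the projection onto a sum of
blocks.

(iii)$\Rightarrow$(i). An $H$-comodule is a $C$-comodule if and only if it
receives no non-zero map from a $T$-comodule. By adjunction, this property is
preserved by tensoring with a $T$-comodule on either side. Hence
$TC\subseteq C$ and $CT\subseteq C$.

Let $e\in H^*$ be equal to $\varepsilon$ on $T$ and to $0$ on $C$. Then
$e(th)=\varepsilon(t)e(h)=e(ht)$ for $t\in T$, so
$\beta(\bar a,\bar b)=e(S(a)b)$ defines an element $\beta\in Q^*\otimes Q^*$.
Clearly $\beta(\overline{a_1},\overline{a_2})=\varepsilon(a)$. The identity
$e(h_1)\overline{h_2}=e(h)\bar1$ holds on $T$ and on $C$, hence on $H$. It
gives
$$e(S(a)b_1)\,\overline{b_2}
=e(S(a_3)b_1)\,a_1\overline{S(a_2)b_2}
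=e(S(a_2)b)\,\overline{a_1}.$$
These two identities for $\beta$ say that it is a separability idempotent. So
the algebra $Q^*$ is semisimple.

Now $S^2$ is an automorphism of $Q^*$ of finite order. The simple factors
moved by $S^2$ contribute nothing to its trace. On a stable factor, $S^2$ is
the conjugation by a matrix $w$ of finite order, and has trace
$|\Tr w|^2\ge0$. The one-dimensional factor given by the group-like element
$\bar 1$ is stable and contributes $1$. Hence $\Tr(S^2|_Q)\ge1$.

Finally, assume (i)--(iii). By (\ref{product}), $\varphi(\Lambda)\ne0$ however
$\varphi$ is extended from $Hz$ to $H$. So $\Lambda\in Hz$. Under $Hz\cong Q$
the functional $\varphi$ is the counit $Q\to K$, which is therefore split by
the submodule $K\Lambda$. By (\ref{tensor}), $X$ is a summand of
$H\otimes_TX$. Also, $H=T\oplus C$ as $T$-bimodules, so each $T$-module $M$ is
a summand of the restriction of $H\otimes_TM$. The last assertion follows from
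the Krull--Schmidt theorem.
\end{proof}

Since $\lambda$ lies in the principal block of $H^*$, it does not vanish on
$H_{(1)}$. Thus we have

\begin{cor}
A Hopf algebra $H$ is representation-finite if and only if the Hopf subalgebra
generated by $H_{(1)}$ is.
\end{cor}

\section{The Euler form of the stable category}

This section shows that the conditions of Theorem \ref{LR} are forced by
finite representation type.

\begin{thm}\label{sylow}
Let $T\subseteq H$ be representation-finite Hopf algebras, with $T$ not
semisimple. Then $T$ is a direct summand of the coalgebra $H$.
\end{thm}

We first construct the form used in the proof. Let $A$ be a
representation-finite self-injective algebra. Denote by $\G(A)$ the
complexified Grothendieck group of $A$-modules, modulo the classes of the
projective ones. Choose an even $r>0$ such that, for each non-simple block of
$A$, the shift $[r]$ acts on $\Z\Gamma$ as an element of $\Pi$. This is
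possible since $\Pi$ has finite index in the automorphism group of $\Z\Gamma$,
and any multiple of $r$ will do as well. Put
$$\langle X,Y\rangle=\sum_{i=0}^{r-1}(-1)^i\dim\sHom_A(X,\Omega^{-i}Y).$$
(For $r=2$ this is Buchweitz's Herbrand difference [B].) Every object of the
stable category is $\Omega^r$-periodic, so the long exact sequences show that
$\langle-,-\rangle$ is additive in both variables. Extend it to $\G(A)$,
antilinearly in the first variable and linearly in the second.

\begin{lem}\label{pos}
$\operatorname{Re}\langle v,v\rangle>0$ for each $0\ne v\in\G(A)$. In
particular, the form is non-degenerate.
\end{lem}

\begin{proof}
Distinct blocks are orthogonal, so we may assume that $A$ is as in
\ref{cover}. Let $V$ be the complexified Grothendieck group of $D^b(K\Gamma)$,
with its Euler form $(a,b)=\sum_{i\in\Z}(-1)^i\dim\Hom(a,b[i])$, extended
sesquilinearly. The group $\Pi$ acts on $V$ through the finite group
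$\overline\Pi=\Pi/\langle[r]\rangle$, and $p$ induces a $\Pi$-invariant
surjection $V\to\G(A)$. By \ref{cover}(b),
$$\langle pa,pb\rangle
=\sum_{i=0}^{r-1}\sum_{\pi\in\Pi}(-1)^i\dim\Hom(a,\pi b[i])
=\sum_{\pi\in\overline\Pi}(a,\pi b).$$
By averaging, $v=pw$ for some $\overline\Pi$-invariant $w\ne0$. Then
$\langle v,v\rangle=|\overline\Pi|\,(w,w)$. The real part of $(w,w)$ is the sum
of the values of the Tits form at the real and imaginary parts of $w$. It is
positive because $\Gamma$ is Dynkin.
\end{proof}

\begin{sub}{\bf Proof of Theorem \ref{sylow}.}
Let $Q=H/HT^+$ and $t=\Tr(S^2|_Q)$. By Theorem \ref{LR} we have to show that
$t\ne0$. Consider $\widetilde H$ as in \ref{piv}, and its Hopf subalgebra
$\widetilde T=T\rtimes\langle\omega\rangle$. Both are pivotal and
representation-finite. Neither is semisimple, since Hopf subalgebras of
semisimple Hopf algebras are semisimple. So $\qdim$ is defined on
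$\G(\widetilde H)$ and on $\G(\widetilde T)$. The module
$\widetilde H/\widetilde H\widetilde T^+$ is $Q$, with $\omega$ acting as
$S^2$. Thus $\qdim Q=t$.

Use the same $r$ for both algebras. Induction and restriction are exact and
preserve projective modules. Hence they are adjoint triangle functors between
the stable categories, and
$\langle\Ind y,v\rangle=\langle y,\Res v\rangle$.

By Lemma \ref{pos} there is $v\in\G(\widetilde H)$ such that
$$\langle y,v\rangle=\overline{\qdim y}\qquad
\text{for all }y\in\G(\widetilde H).$$
As $\qdim K=1$, we have $v\ne0$. So
$\overline{\qdim v}=\langle v,v\rangle\ne0$. Restriction preserves $\qdim$,
and hence $\Res v\ne0$. Applying Lemma \ref{pos} to $\widetilde T$, and then
(\ref{tensor}), we get
$$0\ne\langle\Res v,\Res v\rangle=\langle\Ind\Res v,v\rangle
=\langle v\cdot[Q],v\rangle=\overline{t\,\qdim v}.$$
Therefore $t\ne0$. \hfill$\blacksquare$
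\end{sub}

\begin{cor}
A unimodular representation-finite Hopf algebra is semisimple.
\end{cor}

\begin{proof}
If $H$ is unimodular then $S(\Lambda)=\Lambda$, so $\Lambda\sum_i\omega^i$ is
a two-sided integral of $\widetilde H$. Being unimodular with inner $S^2$, the
algebra $\widetilde H$ is symmetric [OS], and so $\tau=\Omega^2$. The
Auslander--Reiten formula now gives $\langle X,Y\rangle=-\langle Y,X\rangle$
for all modules $X,Y$. By Lemma \ref{pos}, $[K]=0$ in $\G(\widetilde H)$. As
$\qdim K=1$, this forces $\widetilde H$, and hence $H$, to be semisimple.
\end{proof}

\section{The Auslander--Reiten quiver of the dual}

We turn to Hopf algebras with finitely many indecomposable comodules.

\begin{thm}\label{corep}
Let $T\cong A(n,d,\mu,q)$ be a Hopf subalgebra of $H$. If $H^*$ is
representation-finite, then $H_{(1)}=T$.
\end{thm}

\begin{sub}\label{red}
Put $U=H^*$, and let $P$ be the projective cover of the $U$-module $K$. The
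right coideals $\chi=Kg$ and $E=Kg+Kx$ give a non-split exact sequence of
$U$-modules
\begin{equation}\label{seq}
0\to\chi\to E\to K\to0 .
\end{equation}
It suffices to prove that
\begin{equation}\label{one}
\dim\,(\rad P/\rad^2P)=1 .
\end{equation}
Indeed, then $\rad P/\rad^2P\cong\chi$. So the projective covers
$P\otimes\chi^i$ of the tensor powers $\chi^i$ are uniserial, and their
composition factors are powers of $\chi$. They are also the injective hulls of
these powers, so the $\chi^i$ are all the simple modules of the principal
block. The modules of this block are then closed under tensor products and
duals. Thus $H_{(1)}$ is a Hopf subalgebra with elementary Nakayama dual, and
$H_{(1)}=T$ by \ref{mono}(c) and \ref{skew}.

In proving (\ref{one}) we may assume that $U$ is pivotal. For the projective
cover of $K$ over $\widetilde U$ restricts to $P$, with the same radical
series. Also, the quotient $T^*\rtimes\langle\omega\rangle$ of $\widetilde U$
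is elementary and not semisimple; so by the Taft--Wilson theorem [M, 5.4.1],
$\widetilde U^*$ again contains a non-trivial skew-primitive element.

For the rest of this section $U$ is pivotal, with pivot $\omega$, and
$\Gamma,\Pi,p$ are attached to its principal block as in \ref{cover}. The
functor $-\otimes\chi$ preserves this block and permutes its simple modules.
By a \emph{lift} we mean a lift to $\Z\Gamma$ of the automorphism of
$\Z\Gamma/\Pi$ induced by this functor. The function $a\mapsto\qdim pa$ is
additive on the meshes of $\Z\Gamma$, and takes the value $1$ at the vertices
over $K$.
\end{sub}

The first step below, tensoring with a module of non-zero dimension, follows
the practice in modular representation theory (cf.\ [BC]).

\begin{lem}\label{lift}
Let $b$ be a vertex with $\qdim pb\ne0$.

{\rm(i)} There is a lift $\gamma$ with $\Hom(b,\gamma b[1])\ne0$.

{\rm(ii)} If $\Gamma$ is not of type $A$, then it is of type $D_m$ with
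$m\ge5$, and $b$ is not in the outer row.
\end{lem}

\begin{proof}
(i) Put $X=pb$. By (\ref{split}), the sequence (\ref{seq}) remains non-split
after applying $X\otimes-$. So $\Ext^1_U(X,X\otimes\chi)\ne0$, and we apply
\ref{cover}(a),(b).

(ii) By \ref{dynkin}(a), $\gamma$ lowers the level by $2j$ with
$1\le j\le c/2$. Count the vertices of a given level which lie over simple
modules. As a function of the level, this number has period $2j$; and by
\ref{cover}(c) its mean is $m/(2c-2)$. Therefore
$$(c-1)\mid jm .$$
In types $D_4,E_6,E_7,E_8$ the number $c-1$ is $5,11,17,29$, a prime larger
than $j$ and $m$. So these types do not occur. In type $D_m$ with $m\ge5$ we
have $c-1=2m-3$. If $b$ were in the outer row, then $j=1$ or $j=m-1$ by
\ref{dynkin}(b). Both numbers are prime to $2m-3$, so $2m-3$ would divide $m$,
which is absurd.
\end{proof}

\begin{lem}\label{typeA}
If $\Gamma$ is of type $A$, then {\rm(\ref{one})} holds.
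\end{lem}

\begin{proof}
An additive function on $\Z A_m$ which vanishes on an outer row is zero. So
$\qdim pb\neq0$ for some $b$ in an outer row. By Lemma \ref{lift}(i) and
\ref{dynkin}(b), some lift $\gamma$ sends $b$ to $b[-1]$ or to $\tau b$. An
automorphism of $\Z A_m$ fixing a vertex of an outer row is the identity.
Hence $\gamma=[-1]$ or $\gamma=\tau$, and so $\chi\cong\Omega K$ or
$\chi\cong\tau K$. In the first case $\rad P\cong\chi$. In the second case,
for each simple module $L$, the space $\Ext^1_U(K,L)$ is dual to
$\sHom_U(L,\chi)$. Both cases give (\ref{one}).
\end{proof}

\begin{lem}\label{typeD}
Suppose that {\rm(\ref{one})} fails. Then $d=2$, and there is a $U$-module $Y$
with $\qdim Y=-1$ such that $Y\otimes E\cong E$ in the stable category.
\end{lem}

\begin{proof}
By Lemmas \ref{lift} and \ref{typeA}, $\Gamma$ is of type $D_m$, $m\ge5$, and
$\qdim$ vanishes on the outer row. By additivity it vanishes on all rows
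except those of the two short arms, which we call short rows.

Orient $\Gamma$ symmetrically, and let $\rho$ be the autoequivalence of
$D^b(K\Gamma)$ which exchanges the short arms. On $\Z\Gamma$ it exchanges the
short rows, fixes all other vertices, and commutes with every automorphism.
Let $a$ be a vertex over $K$; it lies in a short row. Put $Y=p(\rho a)$. The
mesh with $a$ and $\rho a$ in its middle shows that $\qdim Y=-1$.

Since $U$ is representation-finite, $\Ext^1_U(K,\chi)$ is one-dimensional. By
\ref{cover}(b) there are a lift $\gamma$ and a non-split triangle
\begin{equation}\label{tri}
\gamma a\to f\to a\to\gamma a[1]
\end{equation}
whose image under $p$ is the triangle of (\ref{seq}). The module $E$ is
indecomposable, and it is not projective as (\ref{one}) fails. So $f$ is
indecomposable.

The classes of indecomposable objects are the roots $\pm e_i\pm e_j$ of $D_m$,
and $\rho$ acts on them by $e_m\mapsto-e_m$. An indecomposable object is fixed
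by $\rho$ if and only if its class is. So it lies in a short row if and only
if its class involves $e_m$. This is the case for $a$ and $\gamma a$. Hence
the coefficient of $e_m$ in the root $[f]=[a]+[\gamma a]$ is even, and thus
zero. Therefore $\rho f\cong f$ and $\qdim E=0$.

As $\rho$ commutes with $\gamma$ and $\Pi$, it follows from \ref{cover}(b)
that $\Ext^1_U(Y,Y\otimes\chi)$ is also one-dimensional. Applying $p\rho$ to
(\ref{tri}) gives a non-zero element of this space. Applying $Y\otimes-$ to
(\ref{seq}) gives another one, by (\ref{split}). Comparing the middle terms,
we get $Y\otimes E\cong p\rho f\cong pf\cong E$ in the stable category.

Finally, $\omega$ is a character of $H$, and $\omega(x)=0$ since $xg=qgx$.
Hence
$$qx=S^2(x)=\omega(x_1)\,x_2\,\omega^{-1}(x_3)=\omega(g)x .$$
So $0=\qdim E=1+q$, and $d=2$.
\end{proof}

\begin{sub}{\bf Proof of Theorem \ref{corep}.}
Suppose that (\ref{one}) fails, and let $Y$ be as in Lemma \ref{typeD}. Then
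$T^*$ is not a block of $U$, so $\lambda|_T=0$ by Theorem \ref{LR}.

The subalgebra $B=K[x]$ of $T$ is a left coideal subalgebra, stable under
$S^2$. Put
$$N=(H/HB^+)^*=\{u\in U\mid u(Hx)=0\}.$$
This is a left coideal subalgebra of $U$ containing $\omega^{\pm1}$, so
$\qdim$ makes sense for $N$-modules. We claim that it vanishes on the
projective ones. Let $e\in N$ be an idempotent. Apply Lemma \ref{trace} with
$a=e\omega^{-1}$. Since $\lambda(z)=0$, the map $u\mapsto eu\omega^{-1}$ has
trace $0$ on $N$. Thus $\omega^{-1}$, and hence $\omega$, has trace $0$ on the
left $N$-module $(eN)^*$. As $N$ is Frobenius, every indecomposable projective
module is of this form. This proves the claim.

Consider, in the stable category of $U$, the composite
$$\theta:\ \chi\longrightarrow E\cong Y\otimes E\longrightarrow Y .$$
The elements of $N$ vanish at $x$, so $E=K\oplus\chi$ over $N$. Since
$\Delta(N)\subseteq U\otimes N$, the map $Y\otimes E\to Y$ also splits over
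$N$. Hence in the stable category of $N$ we obtain a split epimorphism
$K\oplus\chi\to Y$, whose second component is $\theta$. The direct summands
$0$, $K$, $\chi$, $K\oplus\chi$ have $\qdim$ equal to $0$, $1$, $-1$, $0$. By
the claim, $Y$ is therefore stably isomorphic to $\chi$ over $N$. Moreover
$\Hom_N(K,\chi)=0$, because $\omega$ acts on $\chi$ by $-1$. It follows that
$\theta$ is a stable isomorphism over $N$.

So a cone $Z$ of $\theta$ is a $U$-module which is projective over $N$. By
(\ref{tensor}), $Z\otimes W$ is projective over $U$, where $W=U/UN^+$. The
restriction $U\to B^*$ kills $UN^+$, and $\dim W=\dim U/\dim N=\dim B$. Thus
$W\cong B^*$ is a non-zero $T^*$-module. Since $d=2$, the module $E$ is
injective over $T^*$, so the embedding $E\to W\otimes W^*\otimes E$ splits.
Hence $Z\otimes E$ is projective, i.e., $\theta\otimes E$ is a stable
isomorphism. This gives
$$\chi\otimes E\cong Y\otimes E\cong E$$
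in the stable category. But $\chi\otimes E$ and $E$ are indecomposable
non-projective modules with different tops. This contradiction proves
(\ref{one}). \hfill$\blacksquare$
\end{sub}

\section{Hopf algebras of finite representation type}

One more lemma is needed, to pass from the principal block of $H^*$ to the
other blocks.

\begin{lem}\label{nak}
If $H_{(1)}$ is a Hopf subalgebra isomorphic to $A(n,d,\mu,q)$, then $H^*$ is
Nakayama, and each indecomposable projective $H^*$-module has length $1$ or
$d$.
\end{lem}

\begin{proof}
Keep the notation $\chi,E,P$ of \ref{red}. The module $P$ is the right coideal
spanned by $g^ix^{d-1-i}$, $0\le i<d$. So it is a quotient of
$E^{\otimes(d-1)}$, via the multiplication. It is uniserial, with factors
$\chi^i$, and its subquotients of length two are the modules
$\chi^i\otimes E\cong E\otimes\chi^i$.

Let $L$ be a simple $H^*$-module. Then $P\otimes L$ is projective and maps
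onto $L$. It has a composition series with factors $\chi^i\otimes L$, in which
two consecutive factors form the module $\chi^i\otimes E\otimes L$.

If $E\otimes L$ is not semisimple, then none of these modules of length two
is. Hence $P\otimes L$ is uniserial, and it is the projective cover of $L$. If
$E\otimes L$ is semisimple, then by induction $E^{\otimes j}\otimes L$ is a
direct sum of modules $\chi^i\otimes L$, for every $j$. Hence $P\otimes L$ is
semisimple, and $L$ is projective.

As $H^*$ is self-injective, its indecomposable projective right modules are
duals of the left ones, and so they are uniserial too.
\end{proof}

\begin{thm}\label{main}
Let $H$ be a finite-dimensional Hopf algebra over an algebraically closed
field of characteristic $0$, containing a non-trivial skew-primitive element.
Choose $x$ and $T\cong A(n,d,\mu,q)$ as in \ref{skew}. The following are
equivalent.

{\rm(i)} $H$ is of finite representation type.

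{\rm(ii)} $H^*$ is of finite representation type.

{\rm(iii)} $H^*$ is a Nakayama algebra.

{\rm(iv)} $H_{(1)}$ is the monomial Hopf algebra $T$.

{\rm(v)} Each $H$-module is a direct summand of a module induced from $K[x]$.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iv). By \ref{mono}(b) and Theorem \ref{sylow}, $T$ is a
direct summand of the coalgebra $H$. By \ref{mono}(a) it is indecomposable.

(iv)$\Rightarrow$(v). By Theorem \ref{LR}, each $H$-module is a summand of a
module induced from $T$. The algebra $T$ is a crossed product of $K[x]$ with a
finite cyclic group. So by Maschke's argument each $T$-module is a summand of
a module induced from $K[x]$.

(v)$\Rightarrow$(i). The algebra $K[x]$ is a proper quotient of the polynomial
algebra in one variable, so it is representation-finite.

Finally, (iv)$\Rightarrow$(iii) is Lemma \ref{nak}; (iii)$\Rightarrow$(ii)
holds for any algebra [ARS]; and (ii)$\Rightarrow$(iv) is Theorem \ref{corep}.
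\end{proof}

Condition (ii) involves only the coalgebra $H$. So, in the presence of a
non-trivial skew-primitive element, the comultiplication decides whether the
multiplication is of finite representation type. We record some consequences.

\begin{cor}
{\rm(i)} If $H$ or $H^*$ contains a non-trivial skew-primitive element, then
$H$ is representation-finite if and only if $H^*$ is.

{\rm(ii)} A non-semisimple pointed Hopf algebra is representation-finite if
and only if it is monomial as a coalgebra. Hence these Hopf algebras are
classified by the group data of {\rm[CHYZ, Theorem 5.9]}.

{\rm(iii)} If $H$ satisfies the conditions of Theorem \ref{main}, then its
coradical either is a Hopf subalgebra or generates $H$.
\end{cor}

\begin{proof}
For (i), apply Theorem \ref{main} to $H$ or to $H^*$. For (ii), apply it
together with the Taft--Wilson theorem and [CHYZ, Corollary 2.4], which says
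that a Hopf algebra is a monomial algebra exactly when it is elementary and
Nakayama.

For (iii), let $H'$ be the Hopf subalgebra generated by the coradical. If $H'$
is cosemisimple, it equals the coradical. Otherwise $K$ is not a projective
$H'$-comodule. The only non-split extension of $K$ by a simple $H$-comodule is
(\ref{seq}), so $T\subseteq H'$. By Theorem \ref{LR}, $H'$ is a direct summand
of the coalgebra $H$. It contains the coradical, so $H'=H$.
\end{proof}

\begin{rem}
Theorem \ref{main} is false in characteristic $p>0$. The algebra of functions
on $\Z/p\times\Z/p$ is semisimple and has non-zero primitive elements, while
its dual is of infinite representation type.
\end{rem}

\end{document}
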